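\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A Short Proof of the Kernel Representation of $P$-Splines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Wang, Shen and Ruppert that a $P$-spline estimator is, up to small remainders, a kernel estimator. Once its coefficients are continued polynomially, the estimator solves a convolution equation on the integers. One contour shift compares the Green's function of this equation with the equivalent kernel, and a Sobolev inequality bounds the effect of the boundary. No boundary value problem is solved, and all spline degrees and penalty orders are treated at once. The expansion is uniform in the location and the smoothing parameter. The decay rate originally stated for the boundary term is shown to be valid for penalties of order $m\le4$ and false for $m\ge5$; a rate valid for every $m$ is given.
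\end{abstract}

\section{Introduction}

Suppose that $y_i=f(t_i)+\epsilon_i$, $i=1,\ldots,n$, are observed, where $t_i=i/n$, the function $f:[0,1]\to\mathbb R$ is unknown, and the errors are independent $N(0,\sigma^2)$ variables. The subject of this paper is the expansion of the penalized spline estimator of $f$ into a bias term and a kernel average of the errors. It is the main theorem of Wang, Shen and Ruppert (2009), cited below as WSR.

$P$-splines are due to Eilers and Marx (1996). Equivalent kernels were first studied for smoothing splines; see Cogburn and Davis (1974), Silverman (1984) and Nychka (1995). For $P$-splines, Li and Ruppert (2008) found the kernel for low degrees and penalty orders. WSR reached every penalty order by passing to a differential equation. They construct its Green's function and match $2m$ boundary conditions, separately for even and odd order $m$, and they import a matrix bound from Claeskens, Krivobokova and Opsomer (2009) and a bias expansion from Nychka (1995). Wang, Shen and Ruppert (2011) went on to compare $P$-splines with smoothing splines in the supremum norm. Xiao, Li, Apanasovich and Ruppert (2012) obtained pointwise limit theorems by expanding the characteristic roots of the banded normal equations and solving Vandermonde systems, with separate cases according as the degree exceeds $m$ or not. Schwarz and Krivobokova (2016) used exponential splines to find the kernel on the real line for a derivative penalty, and Xiao (2019) gave risk bounds and local bias and variance for several kinds of penalized splines.

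The setting here is that of WSR. Let $K=K_n$ divide $n$, and put $M=n/K$ and $\kappa_j=j/K$ for $j\in\mathbb Z$. Let $B_j$ be the B-spline of degree $p$ with knots $\kappa_{j-p-1},\ldots,\kappa_j$, taken left continuous if $p=0$. The estimator is $\hat f=\sum_{j=1}^{K+p}\hat b_jB_j$, where $\hat b$ minimizes
\begin{equation}\label{crit}
\sum_{i=1}^n\Big[y_i-\sum_{j=1}^{K+p}b_jB_j(t_i)\Big]^2+\lambda^*\sum_{j=m+1}^{K+p}(\Delta^mb_j)^2,\qquad \Delta b_j=b_j-b_{j-1}.
\end{equation}
Write $\alpha=\lambda^*/(nK^{2m-1})$ and $\beta=\alpha^{-1/(2m)}$, and let $k$ be the equivalent kernel, given in (\ref{kernel}) below. For $f\in C^{2m}[0,1]$ define
\begin{equation}\label{R}
R(t)=\hat f(t)-f(t)-(-1)^{m-1}\alpha f^{(2m)}(t)-\frac1n\sum_{i=1}^nk(t-t_i)\epsilon_i .
\end{equation}
Theorem 4.1 of WSR asserts that for $p=m$, uniformly in $\alpha$ and in $t\in(0,1)$,
\begin{equation}\label{wsr}
R(t)=o(\alpha)+O_p\Big(\sqrt{\frac{\log K}{nK}}\Big)\beta^m+e^{-\beta t(1-t)}O_p(\beta^m).
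\end{equation}
The range of the parameters is not part of that statement, but its proof appeals to ranges in which $\alpha\to0$ and $\beta^{2m-1}\log K/K\to0$. We assume only that
\begin{equation}\label{range}
\alpha\in[\underline\alpha_n,\overline\alpha_n],\qquad \overline\alpha_n\to0,\qquad \underline\alpha_nK^{q}\to\infty,\qquad\text{where } q=\min(p+1,2m).
\end{equation}
For $p\ge1$ this includes their ranges, in which $\alpha K^2\to\infty$. The last condition cannot be omitted; see Remark \ref{rem:range}.

The paper makes two contributions. (i) It proves the expansion from one exact identity and elementary estimates, with no case distinctions and no appeal to earlier asymptotic theory. The result, Theorem \ref{main}, holds for all $p$ and $m$, and has $\beta$ in place of both factors $\beta^m$. (ii) It settles the exponent in the last term of (\ref{wsr}). Theorem \ref{main} has $e^{-\mu\beta t(1-t)}$ there, where
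\[
\mu=\sin\frac{\pi}{2m}.
\]
We show that (\ref{wsr}) holds exactly as written when $m\le4$, and that its uniformity in $t$ fails for every $m\ge5$. Some correction of the exponent is therefore unavoidable.

Several ingredients are borrowed. Extending a finite series so that a doubly infinite smoothing formula applies is an old device of graduation theory; see Aitken (1925), Greville (1981) and, for time series, G\'omez (1999). Li and Ruppert (2008) and Xiao et al.\ (2012) exploit the Toeplitz structure of the normal equations, and Cogburn and Davis (1974) and Schwarz and Krivobokova (2016) use Fourier methods. The scaled Sobolev inequality and the energy bounds are discrete versions of those in Eggermont and LaRiccia (2006). The simplification has two sources. We compare the discrete and continuous symbols directly, without locating the roots of the discrete one, and we bound the extended data without computing them.

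Section \ref{sec:char} derives the convolution equation, and Section \ref{sec:green} studies its Green's function and the boundary terms. The theorem and asymptotic normality are proved in Section \ref{sec:asy}. Section \ref{sec:bd} deals with the exponent in (\ref{wsr}), and Section \ref{sec:disc} comments on the scope of the method.

\section{Characterization of the estimator}\label{sec:char}

Put $\delta=\beta/K$. Under (\ref{range}), $\beta\to\infty$ and $\delta\to0$ uniformly in $\alpha$, because $q\le2m$. Throughout, $n$ is large, so that $\beta\ge1$ and $\delta$ is as small as required. The letter $C$ denotes positive constants that depend only on $m$, $p$, $f$, $\sigma$ and a number $\nu\in(0,\mu)$ to be chosen later. Terms $o(\alpha)$ are nonrandom and uniform in $t$ and $\alpha$.

Let $t_i=i/n$ for all $i\in\mathbb Z$, and write $s_v=\sum_{j\in\mathbb Z}v_jB_j$ for a two-sided sequence $v$. We use the following standard facts (de Boor, 2001). The $B_j$ are nonnegative translates of one function of bounded variation, they sum to one, and every polynomial of degree at most $p$ equals $s_v$ for exactly one $v$. In particular $\sum_{i\in\mathbb Z}B_j(t_i)=M$, and $s_v(t)$ is a convex combination of the $v_j$ with $|t-\kappa_j|\le(p+1)/K$. Let $\langle\cdot,\cdot\rangle_n$ and $\|\cdot\|_n$ be the inner product and norm given by averaging over $t_1,\ldots,t_n$, and set
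\[
J(v)=K^{-1}\delta^{-2m}\sum_{j\in\mathbb Z}(\Delta^mv_j)^2,\qquad \|v\|^2=\|s_v\|_n^2+J(v).
\]

Continue $\hat b$ to all of $\mathbb Z$ by requiring $\Delta^m\hat b_j=0$ for $j\le m$ and for $j>K+p$, and let $\hat f=s_{\hat b}$ on $\mathbb R$. The continued sequence has polynomial growth. It minimizes
\begin{equation}\label{crit2}
\|y-s_b\|_n^2+J(b)
\end{equation}
over all two-sided sequences. Indeed, (\ref{crit2}) equals $1/n$ times (\ref{crit}) plus further squared differences, and the continuation makes these vanish. Differentiating in $b_j$ gives, for \emph{every} $j\in\mathbb Z$,
\begin{equation}\label{normal}
(D\hat b)_j=\frac1M\sum_{i=1}^nB_j(t_i)\big[y_i-\hat f(t_i)\big],\qquad\text{where } (Dv)_j=(-1)^m\delta^{-2m}\Delta^{2m}v_{j+m}.
\end{equation}
Next define
\[
(Gv)_j=\frac1M\sum_{i\in\mathbb Z}B_j(t_i)s_v(t_i)=\sum_{|r|\le p}g_rv_{j-r},\qquad g_r=\frac1M\sum_{i\in\mathbb Z}B_r(t_i)B_0(t_i).
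\]
Here $g_r=g_{-r}\ge0$ and $\sum_rg_r=1$. If $c$ is any sequence and $u=\hat b-c$, then (\ref{normal}) becomes the convolution equation
\begin{equation}\label{conv}
\big((G+D)u\big)_j=\frac1M\sum_{i\in\mathbb Z}B_j(t_i)\tilde y_i-(Dc)_j,\qquad
\tilde y_i=\begin{cases}y_i-s_c(t_i),&1\le i\le n,\\ s_u(t_i),&\text{otherwise.}\end{cases}
\end{equation}

For $c$ we take the coefficients of a standard quasi-interpolant of $f$. Extend $f$ to a compactly supported function in $C^{2m}(\mathbb R)$, and let $\omega$ be the modulus of continuity of $f^{(2m)}$.

\begin{lemma}\label{lem:c}
There is a sequence $c$ with finite support such that $\sup|f-s_c|\le CK^{-q}$, $J(c)\le C\alpha$, and, for all $t\in\mathbb R$ and $l\in\mathbb Z$,
\[
\big|(Dc)_l-(-1)^m\alpha f^{(2m)}(t)\big|\le C\alpha\,\omega(1/\beta)\,(1+\beta|t-\kappa_l|).
\]
\end{lemma}

\begin{proof}
The $j$th B-spline coefficient of a polynomial $P$ of degree at most $p$ is linear in $P$, so it has the form $\sum_{r=0}^pa_rP(\kappa_{j+r})$. By translation and scaling the $a_r$ depend only on $p$, and $P=1$ shows that $\sum a_r=1$. Put $c_j=\sum_ra_rf(\kappa_{j+r})$. Subtracting from $f$ its Taylor polynomial of degree $q-1$ at $t$ gives $|f(t)-s_c(t)|\le CK^{-q}$. For $d\le2m$ we have $\Delta^df(\kappa_j)=K^{-d}f^{(d)}(\xi)$ for some $\xi\in[\kappa_{j-d},\kappa_j]$. The case $d=m$ gives the bound on $J(c)$, since at most $CK$ terms are nonzero. The case $d=2m$ gives the last bound, since $\omega(x)\le(1+\beta x)\,\omega(1/\beta)$.
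\end{proof}

\section{Green's functions}\label{sec:green}

\subsection{The equivalent kernel}

Let $\zeta_r=\exp\{\imath\pi(2r-m-1)/(2m)\}$, $r=1,\ldots,m$. The zeros of $1+z^{2m}$ are $\pm\imath\zeta_r$, and $\min_r\operatorname{Re}\zeta_r=\mu$. The equivalent kernel is
\begin{equation}\label{kernel}
k(x)=\beta H(\beta x),\qquad H(x)=\frac1{2\pi}\int_{\mathbb R}\frac{e^{\imath xz}}{1+z^{2m}}\,dz=\frac1{2m}\sum_{r=1}^m\zeta_re^{-\zeta_r|x|},
\end{equation}
where the last equality is the residue theorem. WSR define their kernel $K(t,s)$ as an integrable function of $t-s$ that is a fundamental solution for $F\mapsto(-1)^m\alpha F^{(2m)}+F$. Taking Fourier transforms shows that it equals $k(t-s)$. From (\ref{kernel}), $k$ is continuous and
\begin{equation}\label{kbound}
|k(x)|+\beta^{-1}|k'(x)|\le C\beta e^{-\mu\beta|x|},\qquad x\ne0.
\end{equation}

\subsection{The Green's function on the integers}

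\begin{lemma}\label{lem:green}
There is a sequence $\gamma$ such that $\sum_j\gamma_j=1$, $\gamma*(G+D)v=v$ for every $v$ of polynomial growth, and
\[
|\gamma_j-K^{-1}k(\kappa_j)|\le C\delta^2e^{-\nu\delta|j|},\qquad j\in\mathbb Z .
\]
\end{lemma}

\begin{proof}
The symbol of $G+D$ and its continuous counterpart are
\[
\Lambda(z)=\sum_{|r|\le p}g_r\cos rz+\Big(\frac{2\sin(z/2)}{\delta}\Big)^{2m},\qquad \Lambda_0(z)=1+\Big(\frac z\delta\Big)^{2m}.
\]
Put $A(z)=1+|z/\delta|^{2m}$. Since $\nu<\mu$, we have $|\Lambda_0|\ge A/C$ on the strip $|\operatorname{Im}z|\le\nu\delta$. Consider the rectangle in this strip where $|\operatorname{Re}z|\le\pi$. There $\sum g_r\cos rz=1+O(|z|^2)$ and $2\sin(z/2)=z\,(1+O(|z|^2))$, so
\[
|\Lambda-\Lambda_0|\le C|z|^2A .
\]
Hence $|\Lambda|\ge A/C$ for $|z|\le r_0$, where $r_0>0$ does not depend on $\delta$. The same holds on the rest of the rectangle when $\delta$ is small, because $|2\sin(z/2)|\ge2|z|/\pi$ and the cosine sum is bounded. Therefore, on the whole rectangle,
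\begin{equation}\label{symbols}
\Big|\frac1\Lambda-\frac1{\Lambda_0}\Big|\le\frac{C|z|^2}{1+|z/\delta|^{2m}}\le C\delta^2 .
\end{equation}
Now define $\gamma_j$ by the first of the two formulas
\[
\gamma_j=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{e^{\imath jz}}{\Lambda(z)}\,dz,\qquad K^{-1}k(\kappa_j)=\frac1{2\pi}\int_{\mathbb R}\frac{e^{\imath jz}}{\Lambda_0(z)}\,dz ;
\]
the second is (\ref{kernel}). Both are even in $j$, so let $j\ge0$. Move both paths up to $\operatorname{Im}z=\nu\delta$, using periodicity for the first and decay for the second. By (\ref{symbols}) the two integrals differ by at most
\[
Ce^{-\nu\delta j}\Big[\delta^2+\int_\pi^\infty(\delta/x)^{2m}dx\Big]\le C\delta^2e^{-\nu\delta j}.
\]
In particular $\gamma$ decays exponentially. Its Fourier series is $1/\Lambda$ and $\Lambda(0)=1$, which gives the other two assertions.
\end{proof}

For $t,s\in\mathbb R$ put
\[
w_l(t)=\sum_jB_j(t)\gamma_{j-l},\qquad W(t,s)=K\sum_lw_l(t)B_l(s),\qquad \rho_l(t)=\delta e^{-\nu\beta|t-\kappa_l|}.
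\]
Then $\sum_lw_l(t)=1$ and $\sum_l\rho_l(t)(1+\beta|t-\kappa_l|)\le C$. Lemma \ref{lem:green} and (\ref{kbound}) give
\begin{equation}\label{w}
|w_l(t)|\le C\rho_l(t),\qquad |Kw_l(t)-k(t-s)|\le C\beta\rho_l(t)\quad\text{for } s\in[\kappa_{l-p-1},\kappa_l],
\end{equation}
and therefore
\begin{equation}\label{W}
|W(t,s)|\le C\beta e^{-\nu\beta|t-s|},\qquad |W(t,s)-k(t-s)|\le C\delta\beta e^{-\nu\beta|t-s|}.
\end{equation}
Convolving (\ref{conv}) with $\gamma$, we obtain for every $c$ of polynomial growth the exact identity
\begin{equation}\label{identity}
\hat f(t)=s_c(t)+\frac1n\sum_{i\in\mathbb Z}W(t,t_i)\tilde y_i-\sum_lw_l(t)(Dc)_l,\qquad t\in\mathbb R .
\end{equation}

\subsection{Boundary terms}

The boundary enters (\ref{identity}) only through the values $\tilde y_i=s_u(t_i)$ with $i\le0$ or $i>n$. The weights decay exponentially, so a crude bound on these values is enough. Write $\dist(x)$ for the distance from $x$ to $[0,1]$.

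\begin{lemma}\label{lem:sob}
If $J(v)<\infty$, then $|s_v(x)|\le C\sqrt\beta\,[1+\beta\dist(x)]^m\|v\|$ for all $x\in\mathbb R$.
\end{lemma}

\begin{proof}
Choose $I=[a,a+1/\beta]\subset[0,1]$ containing the point of $[0,1]$ nearest to $x$, and let $j_0=\lceil Ka\rceil$. Let $P$ be the polynomial of degree less than $m$ with $P(\beta(\kappa_j-a))=v_j$ for $j_0\le j<j_0+m$, and let $|P|$ be the largest modulus of its coefficients. Summing $m$ times expresses $v_j-P(\beta(\kappa_j-a))$ as a combination of at most $|j-j_0|$ of the differences $\Delta^mv_l$, with coefficients at most $C|j-j_0|^{m-1}$. Since $\sum_l(\Delta^mv_l)^2\le\beta\delta^{2m-1}\|v\|^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{taylor}
|v_j-P(\beta(\kappa_j-a))|\le C\sqrt\beta\,(\delta|j-j_0|)^{m-1/2}\|v\|\le C\sqrt\beta\,(1+\beta|\kappa_j-a|)^m\|v\| .
\end{equation}
For $t_i\in I$, averaging with the weights $B_j(t_i)$ yields
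\[
|s_v(t_i)-P(\beta(t_i-a))|\le C\sqrt\beta\,\|v\|+C\delta|P| .
\]
The points $\beta(t_i-a)$ form a grid in $[0,1]$ of mesh $\beta/n\le\delta$. Comparison with $\int_0^1P^2$ gives the first of the inequalities
\[
\frac\beta n\sum_{t_i\in I}P(\beta(t_i-a))^2\ge\frac{|P|^2}C,\qquad \frac\beta n\sum_{t_i\in I}s_v(t_i)^2\le\beta\|v\|^2,
\]
and the second is immediate. By the triangle inequality $|P|\le C\sqrt\beta\|v\|+C\delta|P|$, so $|P|\le C\sqrt\beta\|v\|$ for small $\delta$. Insert this in (\ref{taylor}) and average with the weights $B_j(x)$.
\end{proof}

The lemma shows that $\|\cdot\|$ is a norm, so the minimizer $\hat b$ is unique. Now take $c$ from Lemma \ref{lem:c}, and let $J(\cdot,\cdot)$ be the bilinear form of $J$. The derivative of (\ref{crit2}) at $\hat b$ in the direction $u=\hat b-c$ vanishes, which says that $\|u\|^2=\langle y-s_c,s_u\rangle_n-J(c,u)$. Hence, by Lemma \ref{lem:c} and (\ref{range}),
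\begin{equation}\label{energy}
\|u\|\le C\sqrt\alpha+Z,\qquad\text{where } Z=\sup_{\|v\|\le1}|\langle\epsilon,s_v\rangle_n|\le\|\epsilon\|_n .
\end{equation}

\section{Asymptotic properties of the estimator}\label{sec:asy}

We first replace $W$ by $k$ in the average of the errors. The cost is measured by the largest partial sum within a knot interval,
\[
S=\max_{0\le j<K}\ \max_{1\le r\le M}\ \frac1n\,|\epsilon_{jM+1}+\cdots+\epsilon_{jM+r}|,
\]
which depends on neither $t$ nor $\alpha$.

\begin{lemma}\label{lem:noise}
For all $t$, $\big|n^{-1}\sum_{i=1}^n[W(t,t_i)-k(t-t_i)]\epsilon_i\big|\le C\beta S$. With probability at least $1-4/K$, $S\le2\sigma\sqrt{\log K/(nK)}$.
\end{lemma}

\begin{proof}
Write $W(t,s)-k(t-s)=\sum_l\phi_l(s)$, where $\phi_l(s)=B_l(s)[Kw_l(t)-k(t-s)]$. The function $\phi_l$ is supported on $p+1$ knot intervals. By (\ref{w}) and (\ref{kbound}), its supremum and its total variation are at most $C\beta\rho_l(t)$. Summation by parts on each of these intervals gives $|n^{-1}\sum_{i=1}^n\phi_l(t_i)\epsilon_i|\le C\beta\rho_l(t)S$. Summing over $l$ proves the first claim. L\'evy's inequality for symmetric summands and the normal tail bound give
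\[
\mathbb P\Big(\max_{r\le M}|\epsilon_1+\cdots+\epsilon_r|>x\Big)\le2\,\mathbb P(|\epsilon_1+\cdots+\epsilon_M|>x)\le4e^{-x^2/(2M\sigma^2)} .
\]
Take $x=2\sigma\sqrt{M\log K}$ and add over the $K$ intervals.
\end{proof}

\begin{theorem}\label{main}
Let $p\ge0$, $m\ge1$ and $f\in C^{2m}[0,1]$, and assume (\ref{range}). With probability tending to one, the remainder (\ref{R}) satisfies
\begin{equation}\label{result}
|R(t)|\le o(\alpha)+C\beta\sqrt{\frac{\log K}{nK}}+C\beta\,e^{-\mu\beta t(1-t)}
\end{equation}
simultaneously for all $t\in(0,1)$ and all $\alpha\in[\underline\alpha_n,\overline\alpha_n]$.
\end{theorem}

\begin{proof}
Use (\ref{identity}) with $c$ from Lemma \ref{lem:c}. Since $\sum_lw_l(t)=1$, we have $R=R_1+R_2+R_3+R_4$, where
\begin{align*}
R_1&=s_c(t)-f(t)+\frac1n\sum_{i=1}^nW(t,t_i)\big[f(t_i)-s_c(t_i)\big],\\
R_2&=\sum_lw_l(t)\big[(-1)^m\alpha f^{(2m)}(t)-(Dc)_l\big],\\
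R_3&=\frac1n\sum_{i=1}^n\big[W(t,t_i)-k(t-t_i)\big]\epsilon_i,\\
R_4&=\frac1n\sum_{i\le0\text{ or }i>n}W(t,t_i)\,s_u(t_i).
\end{align*}
Lemma \ref{lem:c}, with (\ref{W}) and (\ref{w}), gives $|R_1|\le CK^{-q}$ and $|R_2|\le C\alpha\,\omega(1/\beta)$. Both are $o(\alpha)$. Lemma \ref{lem:noise} gives $|R_3|\le C\beta S$. Put $x=\beta t(1-t)$. In $R_4$ we have $\beta|t-t_i|\ge x+\beta\dist(t_i)$, so (\ref{W}) and Lemma \ref{lem:sob} give
\[
|R_4|\le C\sqrt\beta\,\|u\|\,e^{-\nu x}\ \frac\beta n\sum_{i\le0\text{ or }i>n}e^{-\nu\beta\dist(t_i)}[1+\beta\dist(t_i)]^m\le C\sqrt\beta\,\|u\|\,e^{-\nu x}.
\]
In view of (\ref{energy}), for every $\nu\in(0,\mu)$,
\begin{equation}\label{master}
|R(t)|\le o(\alpha)+C\beta S+C\sqrt\beta\,(\sqrt\alpha+Z)\,e^{-\nu x}.
\end{equation}
With probability tending to one, $\|\epsilon\|_n\le2\sigma$ and $S$ obeys the bound of Lemma \ref{lem:noise}. This event does not involve $t$ or $\alpha$, and on it $Z\le2\sigma$. Finally take $\nu=\theta\mu$ with $\theta=1-1/(4m+4)$. Then
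\[
\sqrt\beta\,e^{-\nu x}=(\beta e^{-\mu x})^\theta(\alpha/\beta)^{1-\theta}\le\beta e^{-\mu x}+\alpha/\beta ,
\]
and (\ref{result}) follows from (\ref{master}).
\end{proof}

\begin{remark}
Since $\beta\le\beta^m$, the theorem gives (\ref{wsr}), uniformly in $t$ and $\alpha$, with $e^{-\mu\beta t(1-t)}$ as the exponential factor. On compact subsets of $(0,1)$ the last term of (\ref{result}) is $o(\alpha)$, so there (\ref{wsr}) holds unchanged for every $m$.
\end{remark}

\begin{remark}\label{rem:range}
Let $p=m$ and $f(t)=t^{m+1}$, and suppose that $\alpha\to0$ and $K\to\infty$ with $\alpha K^{m+1}$ bounded. On a knot interval containing $1/2$, $\mathbb ER$ is a polynomial with leading term $-t^{m+1}$. By Chebyshev's theorem its modulus is at least $2(4K)^{-m-1}$ at some point, and this is not $o(\alpha)$. At that point $R$ is normal, so $|R|\ge|\mathbb ER|$ with probability at least $1/2$. If $n$ grows fast enough, however, the right side of (\ref{wsr}) is $o_p(\alpha)$ there. Thus the last condition in (\ref{range}) cannot be dropped.
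\end{remark}

\begin{coro}\label{coro}
In addition to the assumptions of Theorem \ref{main}, let $\beta\log K/K\to0$ and $\alpha\sqrt{n/\beta}\to\tau\in[0,\infty)$. Then for each $t\in(0,1)$,
\[
\sqrt{n/\beta}\,\big[\hat f(t)-f(t)\big]\to^dN\Big((-1)^{m-1}\tau f^{(2m)}(t),\ \sigma^2\int_{\mathbb R}H^2\Big).
\]
\end{coro}

\begin{proof}
By (\ref{result}), $\sqrt{n/\beta}\,R(t)\to0$ in probability. The kernel average in (\ref{R}) is centered normal with variance $\sigma^2n^{-2}\sum_ik(t-t_i)^2$. As a Riemann sum, this is asymptotic to $\sigma^2(\beta/n)\int H^2$.
\end{proof}

\begin{remark}
The corollary covers both regimes in Corollary 4.1 of WSR. If $\alpha=h^{2m}n^{-2m/(4m+1)}$ with $h>0$ fixed and $K\sim n^g$, it applies with $\tau=h^{2m+1/2}$ whenever $g>2m/\{q(4m+1)\}$. For $p=m\ge2$ this is weaker than their requirement $g>(2m-1)/(4m+1)$, and for $p=m=1$ the two agree.
\end{remark}

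\section{The remainder near the boundary}\label{sec:bd}

The boundary solutions used by WSR decay at the rates $\beta\operatorname{Re}\zeta_r$, the slowest of which is $\mu\beta$. The faster rate $\beta$ in (\ref{wsr}) can be correct only if the prefactor $\beta^m$ makes up the difference. It does so precisely when $\mu>1/3$, that is, when $m\le4$.

\begin{prop}\label{prop:true}
If $m\le4$, then under the assumptions of Theorem \ref{main} the expansion (\ref{wsr}) holds as written, uniformly in $t\in(0,1)$ and $\alpha\in[\underline\alpha_n,\overline\alpha_n]$.
\end{prop}

\begin{proof}
For $m=1$ we have $\mu=1$, and Theorem \ref{main} applies. Take $\nu=0.45$ for $m=2,3$ and $\nu=0.38$ for $m=4$. Then $\nu<\min(\mu,1/2)$ and $\eta=m(3\nu-1)-1/2>0$.

We need a better bound on $Z=Z_\beta$. It is the dual norm of $n^{-1}\sum_i\epsilon_i\ell_i$, where $\ell_i(v)=s_v(t_i)$. The dual norm comes from an inner product, and each $\ell_i$ has norm at most $C\sqrt\beta$ by Lemma \ref{lem:sob}. Hence $\mathbb EZ_\beta^2\le C\beta/n$. Let $V^2=n\sum_l4^{-l}Z_{2^{l+1}}^2$, summed over $l\ge0$ with $2^l\le\underline\alpha_n^{-1/(2m)}$. Then $\mathbb EV^2\le C$. Since $Z_\beta$ is nondecreasing in $\beta$, we have $Z_\beta\le\beta V/\sqrt n$ for all admissible $\beta$.

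Put $Y=\alpha+\beta^m/n$. As $m\ge2$, it follows that $\sqrt\alpha+Z\le(1+V)\sqrt Y$. Using $Y\ge\alpha$, we find
\[
\sqrt{\beta Y}\,e^{-\nu x}=\beta^{1/2-m\nu}\,Y^{\nu-1/2}\,(\beta^me^{-x})^\nu Y^{1-\nu}\le\beta^{-\eta}\big(\beta^me^{-x}+\alpha+\beta^m/n\big).
\]
With probability tending to one, $1+V\le\beta^{\eta/2}$ for all admissible $\beta$. Since $1/n\le\sqrt{\log K/(nK)}$, the claim follows from (\ref{master}) and Lemma \ref{lem:noise}.
\end{proof}

The counterexample for $m\ge5$ has parameters in the range of Corollary 4.1 of WSR. It plays no part in the proofs above.

\begin{prop}\label{prop:false}
Let $p=m\ge5$, $f(t)=t^m$, $K=n$ and $\alpha=n^{-2m/(4m+1)}$. There are points $t_n^*\in(0,1)$ at which the right side of (\ref{wsr}) is $O_p(\alpha)$, but $R(t_n^*)$ is not.
\end{prop}

\begin{proof}
Let $\bar f=s_{\bar b}=\mathbb E\hat f$ be the continued estimator for the data $y_i=t_i^m$, and put $\psi(t)=\bar f(t)-t^m$ for $t\in\mathbb R$. Then $\psi=\mathbb ER$ on $(0,1)$. Since $\|\bar b\|^2=\langle y,\bar f\rangle_n$, we have $\|\bar b\|\le1$, and Lemma \ref{lem:sob} gives $|\psi(t)|\le C\sqrt\beta\,[1+\beta\dist(t)]^m$. On $(-\infty,0]$ the function $\bar f$ is a polynomial of degree less than $m$. So $\beta^m\psi(x/\beta)=P(x)$ for $x\le0$, where $P$ is a polynomial with leading term $-x^m$ and coefficients $O(\beta^{m+1/2})$.

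Apply (\ref{identity}) to these data, with $c$ the coefficient sequence of $t^m$. Then $Dc=0$ and $\tilde y_i=0$ for $1\le i\le n$, so $\psi(t)=n^{-1}\sum W(t,t_i)\psi(t_i)$, summed over $i\le0$ and $i>n$. For $-1/\beta\le t\le1/2$ the terms with $i>n$ are exponentially small. In the others, replace $W$ by $k$ using (\ref{W}), and then replace the sum by an integral. Each step costs $O(\delta\sqrt\beta)$, and $\delta=\beta^{-4m}$. Thus
\begin{equation}\label{wh}
\beta^m\psi(x/\beta)=\int_{-\infty}^0H(x-s)P(s)\,ds+O(\beta^{1/2-3m}),\qquad -1\le x\le\beta/2 .
\end{equation}

Let $T(z)=\sum_{l=0}^mP^{(l)}(0)z^l$, so that $\zeta_r\int_0^\infty e^{-\zeta_rs}P(\pm s)\,ds=T(\pm1/\zeta_r)$. The Fourier transform of $H$ is $1+O(z^{2m})$ at the origin, so $H*P=P$. For $-1\le x\le0$ the left side of (\ref{wh}) is $P(x)$, and therefore
\[
\frac1{2m}\sum_{r=1}^mT(1/\zeta_r)e^{\zeta_rx}=\int_0^\infty H(x-s)P(s)\,ds\to0
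\]
uniformly on $[-1,0]$. By linear independence, $T(1/\zeta_r)\to0$ for each $r$. The leading coefficient of $T$ is $-m!$, so $T(z)\to-m!\prod_r(z-1/\zeta_r)$. This limit has no zero in the left half plane. For $0\le x\le\beta/2$, (\ref{wh}) reads
\[
\beta^m\psi(x/\beta)=\frac1{2m}\sum_{r=1}^mT(-1/\zeta_r)e^{-\zeta_rx}+O(\beta^{1/2-3m}),
\]
and all the coefficients $T(-1/\zeta_r)$ have nonzero limits.

Only the nonreal conjugate pair $\zeta_1,\zeta_m$ has real part $\mu$. Choose $x_n=3m\log\beta+O(1)$ so that the two corresponding terms are real and positive, and put $t_n^*=x_n/\beta$. Since $\mu\le\sin(\pi/10)<1/3$,
\[
\psi(t_n^*)/\alpha\ge\beta^{m(1-3\mu)}/C\to\infty .
\]
As $R(t_n^*)$ is normal with mean $\psi(t_n^*)$, it is not $O_p(\alpha)$. On the other hand, $\beta^me^{-\beta t_n^*(1-t_n^*)}=O(\alpha)$ and $\beta^m\sqrt{\log n}/n=o(\alpha)$.
\end{proof}

\section{Discussion}\label{sec:disc}

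Inequality (\ref{master}) holds for arbitrary real numbers $\epsilon_i$. The distribution of the errors enters Theorem \ref{main} only through $S$ and $\|\epsilon\|_n$, so any other error model for which these can be bounded yields a corresponding expansion. Equal spacing is used in an essential way, since it makes $G$ a convolution. The explicit boundary kernels of WSR and Xiao et al.\ (2012) are separate results. They are not needed for the theorem and are not rederived here.

\end{document}
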